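\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\vp}{\varphi}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\begin{document}

\title[Periods with prescribed growth]{Periods of irregular connections with prescribed growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The duality between the de Rham cohomology of an integrable connection and rapid decay homology is extended, in all dimensions, from forms of moderate growth to forms of growth $e^\vp$, for weights $\vp$ definable in an o-minimal structure. For plurisubharmonic weights on affine varieties the forms may be taken holomorphic. Without definability the duality can fail. For radial weights we give a necessary and sufficient condition for it to hold.
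\end{abstract}
\maketitle

\section{Introduction}

Each of the formulas
\begin{align*}
\int_{-\infty}^\infty e^{at^2}\,e^{-t^2}dt&=\sqrt{\pi/(1-a)} && (a<1),\\
\int_0^\infty \Big(\sum a_kt^k\Big)e^{-t}t^s\frac{dt}t&=\sum a_k\Gamma(s+k) && (s>0,\ \limsup|k!a_k|^{1/k}<1)
\end{align*}
integrates a solution of an irregular connection against a transcendental form. The paths are those of the Gaussian integral and the Gamma function, and they cease to be available when the form grows too fast. We show that cycles and forms stay in perfect duality as the permitted growth varies, and we examine how wild the growth may be before this breaks down.

For algebraic forms the duality is due to Bloch and Esnault \cite{BE} on curves. Hien \cite{Hi} proved it in all dimensions, with chains on the real blow-up of a good compactification; such compactifications exist by Mochizuki \cite{Mo} and Kedlaya \cite{Ke}. Later work treats quadratic relations \cite{FSY}, a sheaf-theoretic duality for holonomic modules \cite{HH}, and relative groups \cite{Sn}. In all of this the growth is moderate and the decay is rapid. Sabbah \cite{Sa2} asks for a refinement of that dichotomy by exponential growth conditions.

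On the side of cohomology alone there are Ramis's index theorems \cite{Ra} for functions of one variable with given order and type, the Gevrey filtration of Laurent and Mebkhout \cite{LM}, and Morando's finiteness theorem for tempered solutions \cite{Mor}. For subanalytic data, the finiteness assertion of theorem \ref{main} should also follow from the Riemann--Hilbert correspondence of D'Agnolo and Kashiwara \cite{DK}. That theory does not include weights like $|z|^{\sqrt2}$, or the non-definable weights of theorem \ref{radial}.

Let $U$ be a smooth connected quasi-projective variety of dimension $n$ over $\C$, and let $(E,\nabla)$ be an algebraic vector bundle on $U$ with integrable connection. Write $\sE^\vee$ for the local system of flat sections of the dual. Choose any smooth projective compactification $X$, with its Fubini--Study metric, and a smooth semialgebraic hermitian metric on $E$. The word \emph{definable} refers to a fixed o-minimal expansion of $\R_{an}$, the structure of globally subanalytic sets. An example is $\R_{an,\exp}$.

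Let $\Omega\subset U$ be a definable open set and $\rho:\Omega\to[2,\infty)$ a continuous definable function. Let $B_N(x)\subset X$ be the ball of centre $x$ and radius $\rho(x)^{-N}$. A continuous function $\vp:\Omega\to\R$ is a \emph{weight} if there are $N$ and $C$ such that, for all $x\in\Omega$,
\begin{equation}\label{weight}
B_N(x)\subset\Omega\quad\text{and}\quad |\vp(y)-\vp(x)|\le C\ \text{ for }y\in B_N(x).
\end{equation}
Conditions of this kind go back to H\"ormander \cite{Ho}. We assume throughout that $\log\rho$ is a weight; in particular $\rho$ is proper. In a polynomially bounded structure such as $\R_{an}$, every proper $\rho$ qualifies and every continuous definable function is a weight. A function is \emph{moderate} if it is bounded by a power of $\rho$. By the \L ojasiewicz inequality, continuous globally subanalytic functions on closed subsets of $U$ are moderate on $\Omega$, and the choices of $X$ and of the metrics do not matter.

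Let $D$ be covariant differentiation for $\nabla$ and the Levi-Civita connection. For a weight $\vp$, let $\sA_\vp^*$ be the complex of smooth $E$-valued forms $\eta$ on $\Omega$ such that $e^{-\vp}|D^j\eta|$ is moderate for each $j\ge0$. Its cohomology is denoted $H^*_\vp(\Omega;E,\nabla)$.

By a \emph{$k$-simplex} we mean a proper continuous definable map $\sigma:\Delta^k\setminus F\to\Omega$, where $F$ is a union of closed faces, possibly empty. For a section $\epsilon$ of $\sigma^{-1}\sE^\vee$ put
\begin{equation}\label{norm}
\|\epsilon\|=e^\vp|\epsilon|,\qquad \|\sigma\otimes\epsilon\|_N=\sup\nolimits_{\Delta^k\setminus F}\ \rho^N\|\epsilon\|.
\end{equation}
We say $\sigma\otimes\epsilon$ has \emph{rapid decay} if all these numbers are finite. Let $\sC_k$ be the space of finite sums of such elements, two sums being identified when they define the same current. The boundary is the usual one, with the faces contained in $F$ omitted. The homology is denoted $H_*^\vp(\Omega;E^\vee,\nabla^\vee)$. We will see that $(\eta,\sigma\otimes\epsilon)\mapsto\int_\sigma\langle\epsilon,\eta\rangle$ induces a pairing
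\begin{equation}\label{pairing}
H^k_\vp(\Omega;E,\nabla)\times H_k^\vp(\Omega;E^\vee,\nabla^\vee)\to\C .
\end{equation}

\begin{thm}\label{main}
For every definable weight $\vp$ and every $k$, \eqref{pairing} is a perfect pairing of finite dimensional vector spaces. If $U$ is affine and $\log\rho$ and $\vp$ are plurisubharmonic, then $H^*_\vp$ is the cohomology of the complex of holomorphic forms $\eta$ on $\Omega$ with $e^{-\vp}|\eta|$ moderate.
\end{thm}

One would like to drop definability, at least for plurisubharmonic weights. This is impossible (example \ref{examples}(iii)). For radial weights, however, the exact range of validity can be found. Say that a continuous function $g$ on $[s_0,\infty)$, $s_0\ge2$, \emph{rises} if for some $N$
\[
g(s)\le g(t)+N\log t\qquad(s_0\le s\le t),
\]
and that it \emph{falls} if for every $N$ there is an $M$ with
\[
g(t)+N\log t\le g(s)+M\log s\qquad(s_0\le s\le t).
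\]
If it does neither, it \emph{oscillates}. These notions depend only on the germ of $g$ at infinity, modulo $O(\log s)$. If $sg'(s)$ has a limit in $[-\infty,\infty]$, then $g$ falls when the limit is $-\infty$ and rises otherwise. In particular a definable function never oscillates.

\begin{thm}\label{radial}
Given $(E,\nabla)$, $\Omega$, $\rho$ and a definable weight $\vp_0$, there is a finite set $\Sigma$ of germs at $+\infty$ of definable functions with the following property. Let $w:[2,\infty)\to\R$ be any continuous function such that $\vp=\vp_0+w(\rho)$ is a weight. Then $H_*^\vp$ is finite dimensional, and the following are equivalent:
\begin{itemize}
\item[(a)] the pairing \eqref{pairing} is perfect for all $k$;
\item[(b)] $H^*_\vp$ is finite dimensional;
\item[(c)] none of the functions $w-c$, $c\in\Sigma$, oscillates.
\end{itemize}
If the structure is $\R_{an}$, the elements of $\Sigma$ are finite sums $\sum a_js^{q_j}$ with $a_j$ real and $q_j>0$ rational.
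\end{thm}

For weights that are neither definable nor of this form, theorem \ref{derham} still describes the cohomology, but we have no criterion for duality.

\begin{ex}\label{examples}
(i) Take $\Omega=U$, $\rho$ semialgebraic and $\vp=0$. Then $H^*_\vp$ is algebraic de Rham cohomology (\cite[II.1.1]{Sa1}, \cite[\S\S2, 4]{Hi}). We recover the duality of \cite{BE} and \cite{Hi}, with definable chains whose definition needs no good compactification.

(ii) Let $\Omega=U$ be closed in $\C^m$ and $\rho=\max(2,|z|)$. Theorem \ref{main} applies to holomorphic forms for the weights $\sum|z_j|^{a_j}$ with any real $a_j>0$, $|\mathrm{Im}\,z|$, and $(\log\rho)^2$. Taking instead $\rho=2\exp(|z|^a)$ and $\vp=0$ gives the forms of order $a$ and finite type. Theorem \ref{radial}, in $\R_{an}$, gives duality for $w=s^{\sqrt2}(2+\sin\log\log s)$, for every connection. This function is not definable in any o-minimal structure.

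(iii) Let $\Omega=U=\C$, $\rho=\max(2,|z|)$, $E=\sO$ and $\nabla=d-2z\,dz$, so that $e^{-z^2}$ spans $\sE^\vee$. Put $\vp=w(\rho)$ with
\[
w(s)=s^2\big(1+\tfrac1{10}\sin\log s\big).
\]
This is a subharmonic weight, since $w$ is increasing and convex in $\log s$. We have $e^\vp|e^{-z^2}|\ge1$ on arbitrarily large circles. So all chains are compact, and $H_1^\vp=0$. The solutions of $\nabla f=dz$ are $f=e^{z^2}(C+\int_0^ze^{-t^2}dt)$. Each is asymptotic to a non-zero multiple of $e^{z^2}$ at one end of the real axis, whereas $w(s)=\frac9{10}s^2$ for arbitrarily large $s$. Thus $dz$ is not exact and duality fails. By theorem \ref{radial}, $H^1_\vp$ is even infinite dimensional.

(iv) Condition \eqref{weight} cannot be omitted from the first assertion of theorem \ref{main}. With $\Omega,\rho$ as in (iii) and the trivial connection, take the definable function $\vp=-|z|\min(1,|\mathrm{Im}\,z|e^{|z|})$. The imaginary axis is a cycle. It is not a boundary, since a bounding chain would cover a half plane, and $\vp=0$ on the real axis. But all its periods vanish, as one sees by closing it with large semicircles.
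\end{ex}

\section{Chains}

The main point of this section is that cochains can be chosen to satisfy estimates. No Lipschitz control of definable maps is needed: uniformity in definable families takes its place. We use cell decomposition, triangulation and Hardt's triviality theorem as in \cite{vdD}. A collection of sets or maps is \emph{uniformly definable} if its members are fibres of a single definable family.

A \emph{normed system} consists of a definable set $A\subset\R^m$, a proper continuous definable function $\rho:A\to[2,\infty)$, a complex local system $L$ of finite rank on $A$, and norms $\|\ \|$ on its stalks. We require the norm of each local section to be lower semicontinuous and locally bounded. We denote the system simply by $A$. When $L=\C$ with norm $e^\psi$, we call the system \emph{scalar} and write $(A,\psi)$. The \emph{ray} $R_g$ is the scalar system $([s_0,\infty),g)$ with $\rho(s)=s$ and $g$ continuous. Simplices, rapid decay and $\sC_*(A)$ are defined as in the introduction. These are a variant of the subanalytic chains of \cite[\S9.2]{KS}, and we recall their basic properties.

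A $k$-simplex is $C^1$ off a set of dimension $<k$. \emph{Uniformly definable simplices in a bounded set have bounded volume.} Indeed, for a coordinate projection $q$ to $\R^k$, the integral of $|\det d(q\sigma)|$ equals the integral of the number of regular preimages under $q\sigma$, and this number is bounded in a definable family.

Stokes' formula holds for compact continuous definable simplices \cite{Hu}, as a consequence of the $C^1$-triangulations of \cite{CP}. By subdivision it holds for our simplices and compactly supported forms. Hence $\p$ is well defined on $\sC_*(A)$.

Consider a finite sum $c=\sum\sigma_i\otimes\epsilon_i$. Off a definable set of dimension $<k$, the union of the images is a $C^1$ manifold of dimension $k$ over which the $\sigma_i$ are finite coverings. The current $c$ is integration over this manifold, with multiplicity $\sum_{\sigma_i(t)=y}\pm\epsilon_i(t)$ at $y$. So $c=0$ exactly when the multiplicity vanishes generically. It follows that products with an interval, and direct images by proper continuous definable maps, respect the identification of sums. For $P\subset A$ definable, let $1_Pc$ be the current obtained by restricting the multiplicity to $P$.

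\begin{lem}\label{cut}
Let $\sigma$ and $P$ run through uniformly definable collections. Then $1_P(\sigma\otimes\epsilon)$ is a sum of a bounded number of terms $\pm\sigma\tau\otimes\tau^{-1}\epsilon$. Here $\tau:\Delta^k\to\Delta^k$, the $\sigma\tau$ are uniformly definable simplices, and their interiors map to $P$.
\end{lem}
\begin{proof}
By Hardt's theorem, the triples $(\Delta^k,F,\sigma^{-1}P)$ are images of finitely many of them under a definable family of homeomorphisms. Triangulate these finitely many, and let $\tau$ run over the $k$-simplices with interior in $\sigma^{-1}P$. Each $\tau^{-1}F$ is a union of closed faces.
\end{proof}

Put $\sC^k(A)=\Hom_\C(\sC_k(A),\C)$. A cochain $b$ is \emph{moderate} if there is an $N$ such that, for every uniformly definable collection $\sF$ of simplices, there is a constant $C_\sF$ with
\begin{equation}\label{mod}
|b(\sigma\otimes\epsilon)|\le C_\sF\,\|\sigma\otimes\epsilon\|_N\qquad(\sigma\in\sF).
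\end{equation}
The moderate cochains form a subcomplex $\sB^*(A)\subset\sC^*(A)$. For such a $b$, lemma \ref{cut} gives $b(1_{\{\rho>s\}}c)=O(1/s)$. So $b$ is determined by its values on compact chains.

Call $A$ \emph{tame} if it is a finite union of closed definable sets, on each of which $L$ has a basis $\epsilon_j$, and there are continuous definable functions $\psi_j$ and an $N$ with
\begin{equation}\label{tame}
\rho^{-N}\max_j|u_j|e^{\psi_j}\le\Big\|\sum u_j\epsilon_j\Big\|\le\rho^N\max_j|u_j|e^{\psi_j}\qquad(u_j\in\C).
\end{equation}

\begin{thm}\label{chains}
If $A$ is tame, then $\sC_*(A)$ has finite dimensional homology and $\sB^*(A)\to\sC^*(A)$ is a quasi-isomorphism.
\end{thm}
\begin{proof}
We begin with excision. Let $A'\subset A$ be closed and definable. The decomposition $c=1_{A'}c+1_{A\setminus A'}c$ identifies $\sC_*(A,A')=\sC_*(A)/\sC_*(A')$ with the span of the rapidly decaying simplices whose interiors avoid $A'$. By lemma \ref{cut}, a moderate cochain $b$ on $A'$ extends to the moderate cochain $b(1_{A'}\,\cdot\,)$ on $A$. This gives an exact sequence
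\[
0\to\sB^*(A,A')\to\sB^*(A)\to\sB^*(A')\to0.
\]
By the same lemma, a relative cochain is moderate as soon as it satisfies \eqref{mod} on simplices whose interiors avoid $A'$. By lower semicontinuity, the supremum in \eqref{norm} may be taken over the interior. Hence the relative complexes involve only the closure of $A\setminus A'$, and the norm only over $A\setminus A'$.

Next comes homotopy. A \emph{morphism} of scalar systems $(A,\psi)\to(A'',\psi'')$ is a continuous definable map $f$ such that $\rho f=\rho$ outside a compact set and $\psi''f-\psi$ is bounded above. A \emph{homotopy} is a morphism from $A\times[0,1]$, with $\rho$ and $\psi$ pulled back from $A$. Morphisms and the usual prism operators preserve uniform definability, and increase the norms \eqref{norm} by at most a constant factor. So they act on $\sC_*$ and on $\sB^*$, and homotopic morphisms induce homotopic maps.

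Call a property of pairs $(A,A')$ \emph{stable} if it satisfies the following conditions, in which $A$ stands for $(A,\emptyset)$.
\begin{itemize}
\item[(S1)] It is unaffected by changing the norm by factors between $\rho^{-N}$ and $\rho^N$. It passes to direct sums of local systems with the maximum norm.
\item[(S2)] It is unaffected by changing the norm over $A'$, or by passing to $(A'',A'\cap A'')$ with $A''\supset A\setminus A'$ closed and definable.
\item[(S3)] If it holds for two of $A'$, $A$, $(A,A')$, it holds for the third.
\item[(S4)] It is invariant under homotopy equivalence of scalar systems.
\end{itemize}
We have just seen that the conclusion of the theorem is stable.

\begin{lem}\label{dev}
A stable property which holds for the scalar system on a point, and for the rays $R_c$ with $c$ definable, holds for every tame system.
\end{lem}
\begin{proof}[Proof of the lemma]
By (S2) and (S3), the property holds for a union of two closed definable sets if it holds for both and for their intersection. We call this \emph{gluing}. By gluing, induction on the number of sets in \eqref{tame}, and (S1), we reduce to a scalar system $(A,\psi)$ with $\psi$ continuous and definable.

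If $A$ is compact, triangulate it. A closed simplex is homotopy equivalent to a point, so the property follows by gluing and induction on the number of simplices. The same induction proves it for
\begin{equation}\label{prod}
(|K|\times I,\,c(s)),\qquad I=[s_0,\infty),\quad\rho=s,
\end{equation}
where $K$ is any finite complex and $c$ is continuous and definable.

If $A$ is not compact, gluing allows us to replace it by $\{\rho\ge s_0\}$ with $s_0$ large. We use the triangulation theorem for functions \cite[Theorem 4.5]{Co}, due to Shiota \cite{Sh} in the subanalytic case. It says that over any o-minimal real closed field, a continuous definable function on a closed bounded definable set is affine on each simplex of a suitable definable triangulation. Apply it to $\psi$ on the fibre $\rho^{-1}(s)$, over the elementary extension of $\R$ formed by the definable germs at $s=+\infty$. We obtain a finite complex $K$ and a definable family of homeomorphisms $|K|\to\rho^{-1}(s)$, for large $s$, which make $\psi$ affine on simplices. The family is jointly continuous for large $s$ \cite[Ch.~6, \S2]{vdD}, and it is proper. Thus we may assume
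\[
A=|K|\times I,\qquad\rho=s,\qquad\psi=\sum_v\lambda_vc_v(s).
\]
Here the $\lambda_v$ are the barycentric coordinates, and the $c_v$ are continuous definable functions whose order does not depend on $s$.

Put $\Psi=\max\{c_v(s):\lambda_v>0\}$. This function is lower semicontinuous, and $\psi\le\Psi$. Define $\pi:A\to A$ by keeping $s$ fixed and replacing the $\lambda_v$ by the numbers
\[
\lambda_v\max\big(0,\,1+\psi-c_v(s)\big),
\]
divided by their sum. The sum is positive, because some $v$ with $\lambda_v>0$ has $c_v(s)\le\psi$. By construction $\Psi\pi\le\psi+1$. The linear homotopy $h_t$ from the identity to $\pi$ does not enlarge the set $\{v:\lambda_v>0\}$, so $\Psi h_t\le\Psi$. Since $\psi$ is affine on simplices, we also have $\psi h_t\le\psi+1$. Therefore $\pi:(A,\psi)\to(A,\Psi)$ and $\mathrm{id}:(A,\Psi)\to(A,\psi)$ are inverse homotopy equivalences.

It remains to treat $(A,\Psi)$. Build $K$ by attaching one simplex $\tau$ at a time. Over the interior of $\tau$ we have $\Psi=c_v(s)$ for a single vertex $v$. By (S2), the pair created at this step may be replaced by $(\tau\times I,\p\tau\times I)$ with norm $e^{c_v(s)}$. This pair has the property by \eqref{prod} and (S3), and (S3) completes the induction.
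\end{proof}

\begin{lem}\label{ray}
For every continuous $g$, the homology of $R_g$ has dimension at most $1$. If $g$ does not oscillate, $\sB^*(R_g)\to\sC^*(R_g)$ is a quasi-isomorphism.
\end{lem}
\begin{proof}[Proof of the lemma]
There are no chains of degree $\ge2$. The $1$-chains are spanned by the intervals $[s,t]$, together with the $[s,\infty)$ if $e^g$ has rapid decay. The complex is acyclic in the latter case, and has homology $\C$ in degree $0$ otherwise. A cochain is moderate exactly when $|b(J)|\le C\sup_{u\in J}e^{g(u)}u^N$ for all points or intervals $J$.

If $g$ rises, then $e^{-g}$ is moderate. So all chains are compact and the constants lie in $\sB^0$. A cochain $b\in\sB^1$ has the primitive $t\mapsto b([s_0,t])$, which is moderate because $g$ rises.

If $g$ falls, then $e^g$ has rapid decay. A cochain $b\in\sB^1$ has the unique primitive $s\mapsto-b([s,\infty))$, which is moderate because $g$ falls.
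\end{proof}

The theorem is trivial for a point, and definable functions do not oscillate. So it follows from the two lemmas.
\end{proof}

\section{de Rham Cohomology}

Let $\Omega_\vp$ be the normed system $(\Omega,\rho,\sE^\vee,e^\vp|\ |)$, where $X$ is embedded in some $\R^m$ as a compact real algebraic submanifold. In the next theorem $\vp$ need not be definable.

\begin{thm}\label{derham}
For every weight $\vp$, integration defines a quasi-isomorphism $\sA^*_\vp\to\sB^*(\Omega_\vp)$.
\end{thm}
\begin{proof}
We follow Weil's proof of de Rham's theorem \cite{We}, keeping track of bounds.

The derivative of the hermitian metric with respect to $\nabla$ is semialgebraic, hence moderate. So we can choose $N_0$ such that the balls $B_{N_0}(x)$ lie in $\Omega$, have radius less than the convexity radius of $X$, and satisfy the following. On each of them the functions $\log\rho$, $\vp$, and $\log|\epsilon|$ for $\epsilon\neq0$ flat, vary by at most a fixed constant. The function
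\[
r(x)=\tfrac1{10}\inf_{y\in\Omega}\big(\rho(y)^{-N_0}+\mathrm{dist}(x,y)\big)
\]
is $\frac1{10}$-Lipschitz, and $C^{-1}\rho^{-N_0}\le r\le\rho^{-N_0}$.

Take a maximal family of points $x_1,x_2,\dots$ for which the balls $B(x_i,r_i/10)$ are disjoint, where $r_i=r(x_i)$. Then the open balls $V_i'=B(x_i,r_i/2)$ cover $\Omega$. Put $V_i=B(x_i,r_i)$. Two of these which meet have comparable radii, so each meets a bounded number of others. Comparing volumes gives
\begin{equation}\label{sum}
\sum_i\rho(x_i)^{-2nN_0}<\infty.
\end{equation}
Choose a smooth partition of unity $\chi_i$, with compact supports in the $V_i$ and with $|D^j\chi_i|\le C_jr_i^{-j}$. The sets $P_i=V_i'\setminus\bigcup_{j<i}V_j'$ partition $\Omega$. They are uniformly definable, since each is built from a bounded number of small geodesic balls of an analytic metric.

For $\eta\in\sA^k_\vp$ we have $|\langle\epsilon,\eta\rangle|\le\rho^N\|\epsilon\|$. By the bound on volumes, integration of $\eta$ is a moderate cochain. Stokes' formula for $\eta$ follows from that for the $\chi_i\eta$ by dominated convergence. Thus we have a map of complexes, and the pairing \eqref{pairing} is defined.

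For $I=(i_0,\dots,i_p)$ write $V_I=V_{i_0}\cap\dots\cap V_{i_p}$. Let $\check\sA^{p,q}$ consist of the families $(\eta_I)$ of smooth $E$-valued $q$-forms on the $V_I$ with $|D^j\eta_I|\le e^\vp\rho^{N_j}$, where $N_j$ is independent of $I$. Let $\check\sB^{p,q}$ consist of the families $(b_I)$ of linear forms on the compact $q$-chains in $V_I$ which satisfy \eqref{mod}, with $N$ and $C_\sF$ independent of $I$. These are \v Cech double complexes, augmented by $\sA^*_\vp$ and $\sB^*(\Omega_\vp)$. Integration maps the first to the second.

The augmented \v Cech rows are exact, with contracting homotopies
\[
(H\eta)_I=\sum_i\chi_i\eta_{iI},\qquad (Hb)_I(c)=\sum_ib_{iI}(1_{P_i}c).
\]
For $I\ne\emptyset$ the sums have a bounded number of terms, and the estimates are preserved, by lemma \ref{cut} in the case of cochains. For $I=\emptyset$ the first sum has a bounded number of terms near each point. For the second, lemma \ref{cut} gives
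\[
|b_i(1_{P_i}(\sigma\otimes\epsilon))|\le C_\sF'\,\rho(x_i)^{-2nN_0}\,\|\sigma\otimes\epsilon\|_{N+2nN_0},
\]
so by \eqref{sum} it converges to a moderate cochain. The required identity $b(c)=\sum b(1_{P_i}c)$ for $b\in\sB^q(\Omega_\vp)$ holds on compact chains, hence on all chains.

For the columns, contract each non-empty $V_I$ to one of its points along geodesics. These contractions are uniformly definable, and their derivatives of each order are uniformly bounded. In a flat frame which is orthonormal at $x_{i_0}$, the norms on $V_I$ are constant up to bounded factors, and so are $\rho$ and $e^\vp$. Hence the Poincar\'e operator on forms and the cone operator on cochains preserve the estimates. So the columns of both double complexes have cohomology only in degree $0$. In both cases it is the space of families of flat sections $e_I$ of $E$ with $|e_I|\le e^\vp\rho^N$ for some $N$. Integration is therefore a quasi-isomorphism of the total complexes, and hence of the augmentations.
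\end{proof}

\begin{lem}\label{KM}
If $\vp$ is definable, $\Omega_\vp$ is tame.
\end{lem}
\begin{proof}
We use the resolution of turning points \cite{Mo}, \cite{Ke} together with the sectorial lifting of the formal decomposition \cite{Mo}; see \cite[\S3]{Hi} and \cite[\S7.3]{DK}. They give a smooth projective compactification of $U$, with normal crossing boundary, which has the following property. Let the boundary be given locally by $z_1\cdots z_l=0$. On a small multisector about any multidirection, $E^\vee$ has a flat basis whose matrix in a meromorphic frame is
\[
G\cdot\mathrm{diag}(e^{f_j}).
\]
Here the $f_j$ are meromorphic in $z_1^{1/e},\dots,z_l^{1/e},z_{l+1},\dots,z_n$ for some $e$, with poles on the boundary, and $G^{\pm1}=O(|z_1\cdots z_l|^{-N})$. (The regular singular factors have been absorbed in $G$.)

By compactness, $U$ is covered by finitely many slightly smaller multisectors, closed in $U$, and finitely many closed balls. Intersect these sets with $\Omega$. Then \eqref{tame} holds with $\psi_j=\mathrm{Re}f_j+\vp$ on the multisectors, and with $\psi_j=\vp$ on the balls.
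\end{proof}

Theorem \ref{chains}, theorem \ref{derham} and lemma \ref{KM} prove the first assertion of theorem \ref{main}. The second does not need definability of $\vp$.

\begin{prop}\label{holo}
Suppose $U$ is affine, and $\log\rho$ and the weight $\vp$ are plurisubharmonic. Then the holomorphic forms with $e^{-\vp}|\eta|$ moderate form a quasi-isomorphic subcomplex of $\sA^*_\vp$.
\end{prop}
\begin{proof}
These forms lie in $\sA^*_\vp$ by Cauchy's estimates on the $V_i$. Decomposing $\sA^*_\vp$ by type, it suffices to solve $\db u=f$ in $\sA^*_\vp$ for a $\db$-closed $f$ of type $(p,q)$ with $q\ge1$. The bundle $\Omega_U^p\otimes E\otimes(\Omega^n_U)^{-1}$ is a direct summand of a trivial algebraic bundle, and algebraic bundle maps have moderate derivatives. So we may assume that $f$ is a scalar form of type $(n,q)$.

Let $\omega$ be the Fubini--Study form. Choose algebraic sections $s_j$ generating $\sO(-1)$ on $U$, and put $\theta=\log\sum|s_j|^2$. Then $i\p\db\theta\ge\omega$, and $e^{\pm\theta}$ are moderate. The manifold $\Omega$ is Stein, being an open subset of $U$ with the plurisubharmonic exhaustion $\log\rho$.

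We apply the H\"ormander--Demailly theorem \cite[Th\'eor\`eme 5.1]{De}. On a Stein manifold with a K\"ahler form $\omega$, not necessarily complete, suppose $i\p\db\Phi\ge\omega$. Then every $\db$-closed $(n,q)$-form in $L^2(e^{-\Phi})$, $q\ge1$, is $\db$ of a form in $L^2(e^{-\Phi})$. Take $\Phi=2\vp+N\log\rho+\theta$ with $N$ large. We get a solution which lies in $L^2(e^{-\widetilde\Phi})$, where
\[
\widetilde\Phi=\sum_i\big(2\vp(x_i)+N'\log\rho(x_i)\big)\chi_i
\]
and $N'$ is large. The function $\widetilde\Phi$ is at bounded distance from $2\vp+N'\log\rho$, and its derivatives of positive order are moderate.

Let $u$ be the solution of least norm in $L^2(e^{-\widetilde\Phi})$. It is orthogonal to $\db$ of every test form, so $\db^*(e^{-\widetilde\Phi}u)=0$. Thus
\[
(\db+\db^*+T)u=f,
\]
where $T$ has order $0$ and all its derivatives are moderate. Fix $j$, and rescale $B_M(x)$ to unit size. For $M$ large in terms of $j$, the rescaled system is uniformly elliptic, with coefficients bounded in $C^{j+2n}$ independently of $x$. The interior estimates and the Sobolev inequality give $|D^ju(x)|\le e^{\vp(x)}\rho(x)^{N_j}$. Hence $u\in\sA^*_\vp$.
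\end{proof}

\section{Radial Weights}

For a normed system $A$, let $A_w$ be obtained by multiplying the norm by $e^{w(\rho)}$. By theorem \ref{derham} and lemma \ref{KM}, theorem \ref{radial} is the case $A=\Omega_{\vp_0}$ of the following.

\begin{thm}\label{crit}
For a tame system $A$ there is a finite set $\Sigma$ of definable germs such that, for every continuous $w$, the homology of $A_w$ is finite dimensional and the following are equivalent:
\begin{itemize}
\item[(a)] $\sB^*(A_w)\to\sC^*(A_w)$ is a quasi-isomorphism;
\item[(b)] $\sB^*(A_w)$ has finite dimensional cohomology;
\item[(c)] none of the functions $w-c$, $c\in\Sigma$, oscillates.
\end{itemize}
Over $\R_{an}$ the elements of $\Sigma$ can be taken to be finite sums $\sum a_js^{q_j}$ with $q_j>0$ rational.
\end{thm}
\begin{proof}
A morphism of scalar systems remains one after twisting by $w$. So finiteness of the homology of $A_w$ is a stable property of $A$, and it holds by lemmas \ref{dev} and \ref{ray}. In particular (a) implies (b).

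To find $\Sigma$ we filter the chains of the level set $\rho^{-1}(s)$, for $s$ large, by the size of their coefficients. Let $\Gamma$ be the group of definable germs at $+\infty$, modulo those which are $O(\log s)$. For definable $c$, the function $sc'(s)$ has a limit in $[-\infty,\infty]$, and hence so does $c/\log s$. Thus $\Gamma$ is totally ordered, with $a<c$ when $(c-a)/\log s\to+\infty$. Over $\R_{an}$, Puiseux expansion shows that every class contains a sum $\sum a_js^{q_j}$ as above.

We work with functors from $\Gamma$ to vector spaces. Let $\C_a$ be the functor with value $\C$ at $c\ge a$ and $0$ elsewhere. Then $\Hom_\Gamma(\C_a,\Phi)=\Phi(a)$ for every functor $\Phi$.

For $c\in\Gamma$, let $\sG_k(A)(c)$ be spanned by the germs at $s=\infty$ of pairs $\gamma\otimes\epsilon$ of the following kind. The map $\gamma:\Delta^k\times[s_0,\infty)\to A$ is continuous and definable, with $\rho\gamma(t,s)=s$, and $\epsilon$ is a section of $\gamma^{-1}L$ with $\|\epsilon\|\le e^{c(s)}s^N$ for some $N$. A sum is declared zero if its slice at $s$ is the zero chain for all large $s$. This defines a complex of functors $\sG_*(A)$.

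If $A'\subset A$ is closed and definable, Hardt's theorem makes $\gamma^{-1}(A')$ a product over $[s_0,\infty)$ for $s_0$ large. So $\gamma$ can be cut as in lemma \ref{cut}. Therefore $\sG_*(A')\to\sG_*(A)$ is split injective in each degree, and the quotient satisfies excision just as $\sC_*(A,A')$ does. Morphisms and homotopies of scalar systems act on $\sG_*$, since they preserve $\rho$ near infinity. For a point $\sG_*=0$, and for a definable ray $\sG_*(R_a)=\C_a$, in degree $0$.

\begin{lem}\label{bars}
If $A$ is tame, $\sG_*(A)$ is homotopy equivalent to a finite direct sum of shifts of complexes $\C_a$, and $\C_b\hookrightarrow\C_a$ with $a<b$.
\end{lem}
\begin{proof}[Proof of the lemma]
Being homotopy equivalent to a bounded complex of finite sums of functors $\C_a$ is preserved by cones, so it is a stable property. By lemma \ref{dev}, $\sG_*(A)$ has it. Such a complex is simply a finite dimensional filtered complex. By Barannikov's normal form \cite{Ba}, it is a direct sum of shifts of complexes $\C_a$, and $\C_b\hookrightarrow\C_a$ with $a\le b$. Those with $a=b$ are contractible.
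\end{proof}

Fix such a decomposition, and let $\Sigma$ consist of representatives of the classes $-a$ and $-b$ for all $a$, $b$ that occur. It does not depend on $w$.

Let $\sB_\infty(g)$ and $\sC_\infty(g)$ be the direct limits of $\sB^*(R_g)$ and $\sC^*(R_g)$ as the endpoint $s_0$ tends to infinity. The inclusion of one ray in another is a homotopy equivalence, so passing to the limit does not change cohomology. Taking $g=c+w$ gives complexes of functors of $c\in\Gamma$.

An element $\gamma\otimes\epsilon$ of $\sG_k(A)(c)$ can be restricted over a point or an interval $J$ which is a chain of $R_{c+w}$ lying far enough out. The result is a chain of $A_w$. It is made of simplices which are uniformly definable as $J$ varies, and its norms \eqref{norm} are bounded by those of $J$ up to a shift of $N$. By the description of chains through multiplicities, a sum with zero slices gives the zero chain. Evaluating cochains on these chains, with the usual signs, gives compatible maps of complexes
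\begin{align*}
\alpha:\sB^*(A_w)&\to\Hom_\Gamma\big(\sG_*(A),\sB_\infty(\bullet+w)\big),\\
\beta:\sC^*(A_w)&\to\Hom_\Gamma\big(\sG_*(A),\sC_\infty(\bullet+w)\big).
\end{align*}

\begin{lem}\label{cones}
If $A$ is tame, $\Cone(\alpha)\to\Cone(\beta)$ is a quasi-isomorphism of complexes with finite dimensional cohomology.
\end{lem}
\begin{proof}[Proof of the lemma]
The maps $\alpha$ and $\beta$ are natural for inclusions and morphisms. Their targets take pairs to exact sequences, since the sequences for $\sG_*$ split in each degree. So the assertion is a stable property. For a point, both cones are a shift of $\C$. For a ray, $\alpha$ and $\beta$ are the passage to germs, and both cones are acyclic. Now apply lemma \ref{dev}.
\end{proof}

By lemma \ref{bars}, the target of $\alpha$ is homotopy equivalent to a finite direct sum of shifts of complexes
\begin{equation}\label{pieces}
\sB_\infty(a+w),\qquad \Cone\big(\sB_\infty(a+w)\to\sB_\infty(b+w)\big)\quad(a<b).
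\end{equation}
The target of $\beta$ has the same description, with $\sC_\infty$ in place of $\sB_\infty$. If (c) holds, lemma \ref{ray} shows that the two targets are quasi-isomorphic, and (a) follows from lemma \ref{cones}. If (b) holds, lemma \ref{cones} shows that all the complexes \eqref{pieces} have finite dimensional cohomology. Then (c) follows from the next lemma; for a summand of the first kind, apply it with $g=a+w$ and $h=g+s$.

\begin{lem}
Let $g$ and $h$ be continuous, with $(h-g)/\log s\to+\infty$, and consider
\[
H^1(\sB_\infty(g))\to H^1(\sB_\infty(h)).
\]
If $g$ oscillates, the kernel is infinite dimensional. If $h$ oscillates, the cokernel is infinite dimensional.
\end{lem}
\begin{proof}[Proof of the lemma]
Write $g_k(s)=g(s)+k\log s$, and similarly for $h$. Suppose $g$ oscillates. Negating the two definitions, we find an $N\ge0$ with the following property. For every $k$, the inequality
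\begin{equation}\label{osc}
g_N(s)>g_k(t)
\end{equation}
has solutions with $s\le t$, and solutions with $t\le s$, beyond any given point.

For each integer $k>N$ take a solution $s\le t$, then a solution $t'\le s'$ further out, and put $J_k=[s,s']$. The minimum $m_k$ of $g_k$ on $J_k$ is less than the value of $g_N$ at both endpoints. We may arrange that the $J_k$ are disjoint, tend to infinity, and satisfy $g_k\le h$ on $J_k$. For a bounded sequence $\lambda$ put
\[
f=\sum_k\lambda_ke^{m_k}1_{J_k}.
\]
Then $f\in\sB^0(R_h)$. An interval which has exactly one of its endpoints in $J_k$ contains an endpoint of $J_k$. Hence $|\delta f(J)|\le2\sup|\lambda_k|\cdot\sup_Je^{g_N}$ for every interval $J$, and $\delta f\in\sB^1(R_g)$. Thus $\lambda\mapsto[\delta f]$ is a linear map from $\ell^\infty$ to the kernel in question.

If $[\delta f]=0$, then $f-\kappa\in\sB^0_\infty(g)$ for some constant $\kappa$. If $\kappa=0$, evaluation at the points where the minima $m_k$ are attained shows that $\lambda_k\to0$. So the kernel of our linear map has a subspace of codimension at most $1$ consisting of null sequences. Since $\ell^\infty$ modulo null sequences is infinite dimensional, the first assertion follows.

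Now suppose $h$ oscillates, and use \eqref{osc} for $h$. For $k>N$ take a solution $t\le s$, then a solution $s'\le t'$ further out, and put $J_k=[t,t']$. The maximum $M_k$ of $h_N$ on $J_k$ exceeds the value of $h_k$ at both endpoints. So it is attained at an interior point $s_k$. We may arrange that the $J_k$ are disjoint and contained in $[k,\infty)$. For a bounded sequence $\lambda$, define a $1$-cochain on $R_h$ by
\[
b([u,v])=\sum_{u<s_k\le v}\lambda_ke^{M_k},
\]
allowing $v=\infty$ if $e^h$ has rapid decay. It is moderate, because $e^{M_k}\le k^{-2}e^{h_{N+2}(s_k)}$.

Suppose its class vanishes in the cokernel. Then near infinity $b=\delta f+b'$, with $f\in\sB^0(R_h)$ and $b'\in\sB^1(R_g)$. Evaluating on $J_k$, we get for some $P$ and $C$ and all large $k$
\[
|\lambda_k|e^{M_k}\le Ce^{h_P(t)}+Ce^{h_P(t')}+C\sup_{J_k}e^{g_P}
\le Ce^{M_k}\Big(2\cdot2^{P-k}+\sup_{J_k}e^{g_P-h}\Big).
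\]
Hence $\lambda_k\to0$, and the cokernel is infinite dimensional.
\end{proof}

This proves theorem \ref{crit}, and with it theorem \ref{radial}.
\end{proof}

\end{document}
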